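\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\vZ}{\mathbf{Z}}
\newcommand{\vE}{\mathbf{E}}
\newcommand{\vD}{\mathbf{D}}
\newcommand{\NH}{\mathbf{NH}}
\newcommand{\SC}{\mathbf{SC}}
\newcommand{\TR}{\mathbf{TR}}
\newcommand{\Slide}{\mathrm{Slide}}
\newcommand{\wSlide}{\mathrm{Slide}^{\mathrm{w}}}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title[Sliding regions of regularized foliations]{Sliding Regions of Regularized
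Discontinuous Foliations: Exact Conditions without Normal Hyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A point of the discontinuity locus $\Sigma$ of a piecewise smooth 1-foliation is a point of
sliding if invariant manifolds of a regularization converge to $\Sigma$ near it. Panazzolo
and da Silva placed the sliding region between the projection of the simple zeros of a height
function and the projection of all its zeros. We prove that it equals the interior of the
second projection. For transition functions with values in $[-1,1]$ this holds outside an
explicit exceptional set, and for an arbitrary transition function it holds everywhere for
generic vector fields. We also prove a degree criterion for sliding in any codimension. It
leads to a necessary and sufficient condition for sliding in the generic double
regularization of a cross, with two independent parameters.
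\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Let $M$ be a smooth manifold of dimension $n\ge2$ and let $\vF$ be an oriented 1-foliation
defined outside a closed, nowhere dense set $\Sigma\subset M$. The basic question about such
a \emph{discontinuous 1-foliation} is to decide at which points of $\Sigma$ there is a motion
along $\Sigma$.

The classical case is that of Filippov \cite{Fi}. In local coordinates
$(x,y)\in\R^{n-1}\times\R$ we have $\Sigma=\{y=0\}$, and $\vF$ is generated on $\{\pm y>0\}$
by smooth vector fields $X_\pm$. Let $a_\pm(x)$ be the $y$-component of $X_\pm$ at $(x,0)$.
Filippov's convention prescribes sliding where $a_+a_-<0$ and sewing where $a_+a_->0$.

Instead of adopting a convention, one can approximate $\vF$ by the smooth fields
\begin{equation}\label{reg}
X_\eps=\frac{1+\psi(x,y/\eps)}{2}\,X_++\frac{1-\psi(x,y/\eps)}{2}\,X_-,
\end{equation}
where $\psi(x,t)=\pm1$ for $\pm t\ge1$. This idea is due to Sotomayor and Teixeira \cite{ST},
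who took $\psi$ monotone and independent of $x$. As observed in \cite{BST}, the blow-up
$y=\eps t$ turns \eqref{reg} into a slow-fast system. Its fast equation is governed by the
\emph{height function}
\[
h(x,t)=a_+(x)+a_-(x)+\psi(x,t)\,\big(a_+(x)-a_-(x)\big).
\]

Panazzolo and da Silva \cite{PS} defined the sliding region $\Slide$ as the set of points
near which $\Sigma$ is a limit of invariant manifolds of $X_\eps$. Let $\vZ=\{h=0\}$, let
$\NH\subset\vZ$ be the subset where $\partial_th\ne0$, and let $\pi(x,t)=x$. Their main
result \cite[Theorem 4.2]{PS} is
\begin{equation}\label{PSthm}
\pi(\NH)\subset\Slide\subset\pi(\vZ).
\end{equation}
The first inclusion comes from Fenichel's theory \cite{Fe}.

The later sufficient conditions that we know of also rest on normal hyperbolicity. De Moraes
and da Silva \cite{MS} show that $\Slide$ contains Filippov's sliding region if
$\partial_t\psi\neq0$ for $|t|<1$. Nonlinear regularizations are treated in \cite{SMN}.
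Perez, Rond\'on and da Silva \cite{PRS} study which non-hyperbolic singularities of planar
slow-fast systems arise from regularizations.

Sliding along a stratum of higher codimension is also defined in \cite{PS}, and is verified
there in one example. The model case is the cross $\Sigma=\{y_1y_2=0\}$, regularized with two
independent parameters $\eps_1,\eps_2$. The height function is then replaced by a bilinear
map of the square, which has been studied in \cite{AS,J,GH}. Kaklamanos and Kristiansen
\cite{KK} analyse its zeros and their stability for $\eps_1=\eps_2$, and da Silva and Nunes
\cite{SN} study sliding along curves in the parameter plane. The definition in \cite{PS},
however, asks for invariant manifolds for \emph{all} small $(\eps_1,\eps_2)$. For an open set
of vector fields, normal hyperbolicity fails along a ray of parameters (Example
\ref{ex-hopf}).

In this paper we construct the invariant manifolds without using hyperbolicity. In
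codimension one we obtain the following results.

\begin{itemize}
\item In \eqref{PSthm}, a simple zero of $h(p,\cdot)$ can be replaced by any change of sign,
unless $p$ is a degenerate equilibrium. See \textit{Theorem \ref{thm-sign}}.
\item If $|\psi|\le1$, as in the definition given in \cite{PS}, then
\[
\Slide=\Int\pi(\vZ)
\]
away from the degenerate equilibria and the points where $a_+-a_-$ changes sign. For an
arbitrary $\psi$ and generic $X_\pm$, the equality holds with no exceptional point. See
\textit{Theorem \ref{thm-exact}}.
\item None of these restrictions can be removed, and the height function alone does not
determine the sliding region at all points. See \textit{Examples
\ref{ex-focus}--\ref{ex-over}}.
\end{itemize}

In higher codimension we prove the following.

\begin{itemize}
\item An isolating neighborhood of nonzero degree for the normal dynamics, together with a
drift along the stratum, yields closed $C^\infty$ invariant manifolds which have the dimension
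of the stratum and converge to it. See \textit{Theorem \ref{thm-degree}}.
\item For the double regularization of the cross and generic values of the four vector fields
at $p$, the point $p$ is a point of sliding if and only if the bilinear map has a zero in the
square. See \textit{Theorem \ref{thm-cross}}.
\end{itemize}

Topological substitutes for hyperbolicity go back to Wa\.zewski \cite{Wz} and Conley
\cite{Co}. They give bounded solutions of nonautonomous equations \cite{Wa}, and the
persistence of invariant manifolds as invariant \emph{sets} \cite{Fl,CK,SpC}. Our statements
about invariant sets are variants of these results, and the homotopy that we use is the one
from Mawhin's continuation theorem for periodic solutions (see \cite{CMZ}). The additional
step is to obtain a smooth \emph{manifold}. We impose an almost periodic boundary condition on
the normal variables, in the sense that their increment across a flow box is a prescribed
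small vector, and we choose this vector by Sard's theorem.

Section \ref{s2} contains the definitions. Section \ref{s3} treats the regularizations
\eqref{reg}. The degree criterion is proved in Section \ref{s4} and applied to the cross in
Section \ref{s5}.

\section{Regularizations and sliding regions}\label{s2}

All our statements are local. We therefore represent a regularization of $\vF$ by a family
$X_\eps$ of $C^\infty$ vector fields on a coordinate domain. The parameter
$\eps=(\eps_1,\dots,\eps_m)$ is small and has positive entries.

\subsection{Sliding regions}
Let $\Gamma\subset\Sigma$ be a submanifold of $M$ of dimension $k\ge1$ and codimension
$r\ge1$. Near $p\in\Gamma$ we use coordinates $(x,y)\in\R^k\times\R^r$ centered at $p$, with
$\Gamma=\{y=0\}$. We write $X_\eps=(f_\eps,g_\eps)$ accordingly.

Let $U$ be a small open neighborhood of $p$. A set $S_\eps\subset U$ is \emph{invariant} if
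it is a union of orbits of $X_\eps|_U$. We say that $S_\eps$ \emph{converges to} $\Gamma$ if,
for every compact $K\subset U$,
\begin{equation}\label{conv}
\sup_{(x,y)\in S_\eps\cap K}|y|\to0
\quad\text{and}\quad
\sup_{q\in\Gamma\cap K}\dist(q,S_\eps)\to0
\qquad\text{as }\eps\to0.
\end{equation}
This is local Hausdorff convergence.\footnote{In \cite{PS} the condition is written
$S_\eps\cap K\to\Gamma\cap K$. It has to be read as \eqref{conv}, which is what is proved
there, since $S_\eps\cap K$ may be empty when $K\subset\Gamma$.} We define two subsets of
$\Gamma$.

\begin{enumerate}[1.]
\item The point $p$ belongs to the \emph{weak sliding region} $\wSlide_\Gamma$ if, for some
$U$, there are invariant sets $S_\eps\subset U$, defined for all small $\eps$, which converge
to $\Gamma$.
\item It belongs to the \emph{sliding region} $\Slide_\Gamma$ if, moreover, each $S_\eps$ can
be chosen to be an embedded $C^1$ submanifold of dimension $k$ which is closed in $U$.
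\end{enumerate}

Both regions are open in $\Gamma$. We omit the subscript when $\Gamma=\Sigma$.

\begin{remark}
The definition in \cite{PS} does not specify the dimension of $S_\eps$, or whether it is
closed. Each reading gives a region between $\Slide_\Gamma$ and $\wSlide_\Gamma$, and the
equalities that we prove hold for both. We allow the class $C^1$ because Fenichel's manifolds
have finite smoothness. The manifolds constructed in this paper are $C^\infty$.
\end{remark}

We shall exclude sliding by means of the following observation.

\begin{lemma}\label{lem-nec}
Suppose that $X_\eps$ is bounded near $p$, uniformly in $\eps$, and that
$p\in\wSlide_\Gamma$. Then for each small $T>0$ there are solutions
$(x_\eps,y_\eps):[-T,T]\to M$ of $X_\eps$ such that $x_\eps(0)\to0$ and $\max|y_\eps|\to0$.
\end{lemma}

\begin{proof}
Choose $q_\eps\in S_\eps$ tending to $p$, and a closed ball $K\subset U$ centered at $p$. If
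$T$ is small, the solution through $q_\eps$ stays in $K$, hence in $S_\eps\cap K$, during
$[-T,T]$. Now apply \eqref{conv}.
\end{proof}

\subsection{Regularizations of transition type}
Let $\Sigma=\{y=0\}$ have codimension one. A \emph{transition function} is a smooth
$\psi:\Sigma\times\R\to\R$ with $\psi(x,t)=\pm1$ for $\pm t\ge1$. We do not assume
$|\psi|\le1$, since larger values occur in an example of \cite{PS} and in \cite{PRS}. Put
\[
A=\tfrac12(X_++X_-),\qquad B=\tfrac12(X_+-X_-),\qquad Y(x,t)=A(x,0)+\psi(x,t)B(x,0).
\]
The $y$-component of $Y$ is $h/2$. The field \eqref{reg} is $A+\psi(x,y/\eps)B$, so that,
locally and uniformly in $\eps$,
\begin{equation}\label{approx}
X_\eps(x,y)=Y(x,y/\eps)+O(|y|).
\end{equation}

We use the first inclusion of \eqref{PSthm} in the form in which Fenichel's theorem provides
it. If $p\in\pi(\NH)$, then for small $\eps$ the field $X_\eps$ is tangent to a $C^1$ graph
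$y=\eps w(x,\eps)$ over a fixed neighborhood of $p$, with $w$ bounded. In particular
$p\in\Slide$.

\section{Regularizations of transition type: exact conditions for sliding}\label{s3}

We consider four subsets of $\Sigma$, with interiors and closures taken in $\Sigma$:
\begin{align*}
\SC&=\{x:\ \min_th(x,t)<0<\max_th(x,t)\},\\
\TR&=\Int\{a_+\le0\le a_-\}\ \cup\ \Int\{a_-\le0\le a_+\},\\
\vE&=\{x\notin\pi(\NH):\ Y(x,t)=0\text{ for some }t\},\\
\vD&=\overline{\{a_+>a_-\}}\ \cap\ \overline{\{a_+<a_-\}}.
\end{align*}
We call them the \emph{sign change region}, the \emph{trapping region}, the set of
\emph{degenerate equilibria} and the set of \emph{turning points}. The trapping region may
contain tangencies of any order. The set $\vD$ is closed and nowhere dense, and both $X_\pm$
are tangent to $\Sigma$ at the points of $\vD\cap\pi(\vZ)$. At a point of $\vE$ where
$a_+\ne a_-$, Filippov's vector field
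\[
X^\Sigma=\frac{a_-X_+-a_+X_-}{a_--a_+}
\]
vanishes.

\begin{theorem}\label{thm-sign}
For every transition function,
\[
\pi(\NH)\ \subset\ (\SC\cup\TR)\setminus\vE\ \subset\ \Slide\ \subset\ \wSlide\ \subset\
\Int\pi(\vZ),
\]
and $\SC\subset\wSlide$. If $p\in\SC\cup\TR$ and $Y(p,\cdot)$ has no zero, the hypersurfaces
$S_\eps$ can be chosen of class $C^\infty$ and within $O(\eps)$ of $\Sigma$.
\end{theorem}

\begin{proof}
The first and third inclusions are clear. Suppose $p\notin\pi(\vZ)$. Since $h(p,t)$ is
constant for $t\ge1$ and for $t\le-1$, it is bounded away from zero. By \eqref{approx},
$g_\eps$ has constant sign and is bounded away from zero on a fixed neighborhood of $p$.
Lemma \ref{lem-nec} gives $p\notin\wSlide$. As $\wSlide$ is open, the last inclusion follows.

Let now $p\in\SC\cup\TR$. Replacing $X_\pm$ by $-X_\pm$ does not change the invariant sets.
We may therefore assume one of the following:
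\begin{enumerate}[(a)]
\item there are $t_1<t_2$ with $h(p,t_1)>0>h(p,t_2)$;
\item $a_+\le0\le a_-$ near $p$.
\end{enumerate}

\emph{Step 1: confinement.} We claim that there are a neighborhood $V$ of $p$ and constants
$t_*$, $c_1$ with the following property. For small $\eps$, a solution starting on
$\{y=\eps t_*\}$ satisfies
\begin{equation}\label{confine}
|y(\tau)|\le c_1\eps\qquad\text{for }0\le\tau\le1,\text{ as long as it stays in }V.
\end{equation}
In case (a), \eqref{approx} shows that for small $V$ and $\eps$ we have
\begin{equation}\label{walls}
g_\eps>0\ \text{ on }V\cap\{y=\eps t_1\},\qquad g_\eps<0\ \text{ on }V\cap\{y=\eps t_2\}.
\end{equation}
Any $t_*\in(t_1,t_2)$ will do. In case (b), we have $g_\eps=a_\pm(x)+O(|y|)$ on
$\{\pm y\ge\eps\}$. Hence $\frac{d}{d\tau}|y|\le c_0|y|$ whenever $|y|\ge\eps$, with $c_0$
independent of $\eps$. We take $t_*=0$ and $c_1=e^{c_0}$.

\emph{Step 2: the invariant hypersurface.} Assume that $Y(p,\cdot)$ has no zero. Its image is
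a compact segment which misses the origin, so some linear form $s$ on $\R^n$ is at least $2$
on it. Since $h(p,\cdot)$ has a zero, the segment contains a vector tangent to $\Sigma$. Thus
$s$ is not a multiple of $y$, and there are linear coordinates $(s,z,y)$ with $z\in\R^{n-2}$.

By \eqref{approx}, there are $R\in(0,1)$ and $L\ge1$ such that the box
$\{|s|,|z|,|y|\le R\}$ lies in $V$, and $\dot s\ge1$, $|\dot z|\le L$ in this box for all
$\eps$. Put $\ell=R/(8L)$ and parametrize the orbits by $s$. For $|z_0|\le R/2$, consider the
orbit through $(-\ell,z_0,\eps t_*)$. By \eqref{confine}, for small $\eps$ it stays in the box
for $-\ell\le s\le\ell$, and there
\begin{equation}\label{move}
|z(s;z_0)-z_0|\le2L\ell=R/4,\qquad|y(s;z_0)|\le c_1\eps.
\end{equation}
The flow between two levels of $s$ is a diffeomorphism onto its image. Hence
\[
(s,z_0)\longmapsto\big(s,z(s;z_0),y(s;z_0)\big)
\]
is a $C^\infty$ embedding of the compact cylinder $[-\ell,\ell]\times\{|z_0|\le R/2\}$. By
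\eqref{move}, the image of its boundary is disjoint from
\[
U=\{|s|<\ell,\ |z|<R/4,\ |y|<R\}.
\]
So the part $S_\eps$ of the image which lies in $U$ is an invariant hypersurface, closed in
$U$.

Let $(s,\bar z,0)\in U$. By \eqref{move}, the map $z_0\mapsto\bar z+z_0-z(s;z_0)$ sends the
ball $\{|z_0|\le R/2\}$ into itself. Brouwer's theorem gives a fixed point, and so $S_\eps$
contains a point $(s,\bar z,y)$. (For $n=2$ there is no variable $z$ and this is immediate.)
Since $|y|\le c_1\eps$ on $S_\eps$, we obtain \eqref{conv}.

This proves the last assertion of the theorem. It also proves the second inclusion, because a
point outside $\vE$ at which $Y(p,\cdot)$ has a zero belongs to $\pi(\NH)$.

\emph{Step 3: weak sliding.} In case (a) we use Wa\.zewski's argument, with no assumption on
$Y$. We return to the coordinates $(x,y)$. Choose $R$ so that the slab
$\{|x|\le R\}\times[\eps t_1,\eps t_2]$ lies in $V$ for small $\eps$. Let $\chi(x)$ be a
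smooth function equal to $1$ for $|x|\le R/4$ and to $0$ for $|x|\ge R/2$.

By \eqref{walls}, the slab is positively invariant for the field $(\chi f_\eps,g_\eps)$. A
negative semiorbit can leave it only through the top or the bottom, and it does so
transversally. Fix $|x_0|<R/4$. The points of $\{x_0\}\times[\eps t_1,\eps t_2]$ which leave
through the top, and those which leave through the bottom, form two disjoint nonempty
relatively open sets. By connectedness, some point of this segment has its whole orbit in the
slab. The orbits of $X_\eps$ in $\{|x|<R/4,\ |y|<R\}$ through these points form invariant sets
which converge to $\Sigma$.
\end{proof}

We can now determine the sliding region.

\begin{theorem}\label{thm-exact}
Let $\psi$ be a transition function.
\begin{enumerate}[1.]
\item If $|\psi|\le1$, then for all $X_\pm$ and all $p\in\Sigma\setminus(\vE\cup\vD)$,
\[
p\in\Slide\iff p\in\wSlide\iff p\in\Int\pi(\vZ).
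\]
Moreover $\pi(\vZ)=\{a_+a_-\le0\}$.
\item Let $\psi$ and $X_\pm$ be arbitrary, on a coordinate domain. For Lebesgue almost every
$v\in\R^n$, the regularization of the pair $X_++v$, $X_-+v$ satisfies
\[
\Slide=\wSlide=\SC=\Int\pi(\vZ).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
1. If $|\psi|\le1$, the image of $h(x,\cdot)$ is the interval with endpoints $2a_\pm(x)$.
Hence $\pi(\vZ)=\{a_+a_-\le0\}$. Let $p\in\Int\pi(\vZ)\setminus\vD$. Then $a_+a_-\le0$ near
$p$, and either $a_+\le a_-$ near $p$ or $a_+\ge a_-$ near $p$. Thus $p\in\TR$, and Theorem
\ref{thm-sign} applies.

2. Adding $v$ replaces $Y$ by $Y+v$ and $h$ by $h+2v_n$, where $v_n$ is the $y$-component of
$v$. Let $h^{\max}(x)$ and $h^{\min}(x)$ be the extreme values of the unperturbed function
$h(x,\cdot)$. A real function on $\Sigma$ has at most countably many local extremum values,
since each of them is its maximum or minimum on a member of a countable basis. By this fact
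and Sard's theorem, almost every $v$ has the following two properties:
\begin{enumerate}[(i)]
\item $-2v_n$ is not a local extremum value of $h^{\max}$ or of $h^{\min}$;
\item $-v$ is a regular value of $Y:\Sigma\times\R\to\R^n$.
\end{enumerate}
Fix such a $v$, and let $\vZ$, $\NH$, $\SC$, $\vE$ refer to the perturbed pair. We have
$\pi(\vZ)=\{h^{\min}\le-2v_n\le h^{\max}\}$. By (i), both inequalities are strict at every
interior point of this set. Therefore $\Int\pi(\vZ)=\SC$.

Suppose that $x\in\SC$ and $Y(x,t)+v=0$. Then $a_+(x)\ne a_-(x)$, because $h(x,\cdot)$ is not
constant. By (ii), $\partial_tY=(\partial_t\psi)B$ does not vanish at $(x,t)$. Hence
$\partial_th=(a_+-a_-)\,\partial_t\psi\neq0$ there, and $x\in\pi(\NH)$. This shows that
$\SC\cap\vE=\emptyset$, and Theorem \ref{thm-sign} concludes the proof.
\end{proof}

\begin{remark}
If $a_+(p)\ne a_-(p)$, the motion on the hypersurfaces of Step 2 is Filippov's, up to
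$O(\eps)$. This is the equivalent control argument of Utkin \cite{U}. Let $u$ be the
projection onto $\Sigma$ along the orbits of $B$. Then $du(X_\eps)=du(A)$ does not depend on
$\eps$, and it equals $X^\Sigma$ on $\Sigma$. So $\dot u=X^\Sigma(u)+O(\eps)$ on $S_\eps$.
\end{remark}

\begin{example}
Suppose that $a_\pm=\mp1$, that $A$ has no zero on $\Sigma$, and that all zeros of
$\psi=\psi(t)$ are multiple. Then $\NH=\emptyset$ and $\pi(\vZ)=\Sigma$, so \eqref{PSthm}
gives no information. Theorem \ref{thm-sign} gives $\Slide=\Sigma$.

For a stable example, take $n=3$ and $X_\pm=\partial_{x_1}+(x_1\mp1)\partial_y$. Let
$\psi(x,t)=t^3+x_2t$ near the origin, and $\psi(0,t)\ne0$ for $t\neq0$. The only point of
$\vZ$ above the origin is a Whitney cusp of $\pi|_{\vZ}$. So the origin lies in
$\Slide\setminus\pi(\NH)$, and such a point persists under small perturbations of $X_\pm$ and
$\psi$.
\end{example}

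The next three examples show that the restrictions in the first part of Theorem
\ref{thm-exact} are needed.

\begin{example}[Degenerate equilibria]\label{ex-focus}
Let $X_\pm=(y-x)\partial_x-(x+y\pm1)\partial_y$. Let $\psi(t)$ be odd, nondecreasing, and
equal to $t^3$ near $0$. The origin lies in $\SC\cap\vE$, hence in $\wSlide$. Along $X_\eps$,
\[
\tfrac{d}{d\tau}(x^2+y^2)\le-2(x^2+y^2).
\]
So an invariant set which is closed in $U$, and which meets a small fixed disc around the
origin, contains the origin. If this set were a $C^1$ curve, its tangent line at the origin
would be invariant under the linearized flow. This is impossible, since the eigenvalues are
$-1\pm i$. Thus the origin is not in $\Slide$, although it lies in Filippov's sliding region.
\end{example}

\begin{example}[Turning points]\label{ex-canard}
This example is an instance of the canard phenomenon at two-folds (see \cite{KH}). Let
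$X_\pm=\partial_x+(cy\pm x)\partial_y$. Let $\psi(t)$ be strictly increasing on $[-1,1]$, with
its zero at $t_0>0$. For every $c$ we have $h=2x\psi(t)$, $\pi(\vZ)=\Sigma$, $\vE=\emptyset$
and $\vD=\{0\}$. If $c=0$, the line $y=\eps t_0$ is invariant and $\Slide=\Sigma$.

Let $c=1$. Along an orbit, the function $w=e^{-x}(y-\eps t_0)$ satisfies
\[
\frac{dw}{dx}=e^{-x}\big(\eps t_0+x\,\psi(t_0+e^xw/\eps)\big).
\]
Fix $T>0$ and put $\kappa=e^{-T}t_0T/2$. If $w(0)\ge0$, then $dw/dx\ge e^{-T}\eps t_0$ on
$[0,T]$. Hence $w\ge\kappa\eps$ on $[T/2,T]$, and using the equation again we get
$w(T)\ge e^{-T}(T/2)^2\psi(t_0+\kappa)$. If $w(0)\le0$, the same argument for $x\le0$ gives
$w(-T)\le-(T/2)^2|\psi(t_0-\kappa)|$. These bounds do not depend on $\eps$. By Lemma
\ref{lem-nec}, the origin is not in $\wSlide$.

In particular, two foliations with the same height function may have different sliding
regions.
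\end{example}

\begin{example}[Values outside the unit interval]\label{ex-over}
Suppose that $\psi(t)$ has maximum $2$, attained only at $t=1/2$, and that $\psi''(1/2)<0$.
Let $X_\pm=\partial_x+(2\mp1+cy)\partial_y$, so that $g_\eps=2-\psi(y/\eps)+cy$. Then
$\pi(\vZ)=\Sigma$ and $\vE=\vD=\emptyset$. If $c=0$, the line $y=\eps/2$ is invariant and
$\Slide=\Sigma$.

Let $c=1$. There is $\kappa>0$ such that $2-\psi(t)+\eps t\ge\kappa\big((t-1/2)^2+\eps\big)$
for $|t|\le1$ and small $\eps$. So the orbits cross the strip $|y|\le\eps$ in time
$O(\sqrt\eps)$. Also $g_\eps\ge1/2$ for $\eps\le|y|\le1/2$. By Lemma \ref{lem-nec},
$\wSlide=\emptyset$.
\end{example}

\section{Stratified sliding: a degree condition}\label{s4}

We return to an arbitrary regularization $X_\eps=(f_\eps,g_\eps)$ and a submanifold
$\Gamma=\{y=0\}$ of any codimension $r$. The construction of the previous section no longer
works, because the normal dynamics may attract in some directions and repel in others.

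Fix a small $R>0$ and put
\[
G_\eps(y)=\conv\{g_\eps(x,y):\ |x|\le R\}\subset\R^r.
\]
A bounded open set $O\subset\R^r$ is \emph{$R$-isolating for $X_\eps$} if no periodic
Lipschitz curve $y:\R\to\overline O$, with $\dot y\in G_\eps(y)$ almost everywhere, meets
$\partial O$. Constant curves are included. Hence $0\notin G_\eps(y)$ for $y\in\partial O$,
and the Brouwer degree $\deg(g_\eps(0,\cdot),O,0)$ is defined. We call it the \emph{degree of
$O$}.

\begin{theorem}\label{thm-degree}
Suppose that, for some $R$ and all small $\eps$, there is an $R$-isolating set $O_\eps$ for
$X_\eps$ with nonzero degree, and that $\sup_{y\in O_\eps}|y|\to0$ as $\eps\to0$. Then
$p\in\wSlide_\Gamma$.

Suppose further that the first component $f^1_\eps$ of $f_\eps$ satisfies
\begin{equation}\label{drift}
f^1_\eps>0\quad\text{and}\quad|f_\eps|\le Lf^1_\eps
\qquad\text{on }\{|x|\le R\}\times\overline{O_\eps},
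\end{equation}
with $L$ independent of $\eps$. Then $p\in\Slide_\Gamma$, and the manifolds $S_\eps$ can be
chosen of class $C^\infty$ and contained in $\{y\in O_\eps\}$.
\end{theorem}

For the proof we fix $\eps$, omit it from the notation, and put
$N=\{|x|\le R\}\times\overline O$. Let $\tilde f$ and $\nu>0$ be smooth near $N$, and
consider the systems
\begin{equation}\label{homotopy}
\dot x=\tilde f(x,y),\qquad\dot y=\mu\,\nu(x,y)\,g(x,y),\qquad0\le\mu\le1.
\end{equation}
The \emph{increment} of a solution defined on $[\tau_0,\tau_1]$ is the vector
$y(\tau_1)-y(\tau_0)$.

\begin{lemma}\label{lem-bvp}
Let $O$ be $R$-isolating with nonzero degree, and let $\Lambda>0$. There is $e_0>0$ with the
following properties.
\begin{enumerate}[1.]
\item Suppose that a solution of \eqref{homotopy} with $\mu=1$ is defined on a compact
interval of length $\Lambda$, lies in $N$, and has increment of norm less than $e_0$. Then
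$y\in O$ along this solution.
\item Let $I\ni0$ be a compact interval of length $\Lambda$, and let $|x_0|\le R/2$. Suppose
that, for every $\mu$, the solutions with $x(0)=x_0$ satisfy $|x|\le R/2$ during $I$ as long
as they stay in $N$. Then for each $e\in\R^r$ with $|e|<e_0$ there is a solution $I\to N$ with
$\mu=1$, $x(0)=x_0$ and increment $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a solution $\gamma=(x,y)$ in $N$, defined on an interval of length $\Lambda$, put
\[
\cI(\gamma)=\int\nu(\gamma(\tau))\,g(\gamma(\tau))\,d\tau.
\]
The increment of $\gamma$ is $\mu\,\cI(\gamma)$.

Suppose that $\cI(\gamma)=0$. If $\mu>0$, the curve $y$ is closed. We change time by
$d\tau'=\mu\nu\,d\tau$ and extend $y$ periodically. This gives a periodic Lipschitz solution
of $\dot y\in G(y)$ in $\overline O$. If $\mu=0$, then $y$ is constant and a weighted average
of elements of $G(y)$ vanishes, so that $0\in G(y)$. In both cases $y$ does not meet
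$\partial O$.

Consider the pairs $(\mu,\gamma)$ such that $\gamma:[0,\Lambda]\to N$ solves \eqref{homotopy}
and $y$ meets $\partial O$. They form a compact set, by the Arzel\`a--Ascoli theorem. On this
set $\cI$ is continuous and nonzero, so $|\cI|\ge e_0$ for some $e_0>0$. This proves the
first statement.

For the second, let $W\subset[0,1]\times O$ be the set of $(\mu,y_0)$ such that the solution
through $(x_0,y_0)$ exists on $I$ and stays in $\{|x|<R\}\times O$. The set $W$ is relatively
open, and $\cI$ defines a continuous map $W\to\R^r$.

If $|e|<e_0$, then $\cI^{-1}(e)$ is compact. Indeed, any sequence of the corresponding
solutions has a subsequence which converges to a solution in $\{|x|\le R/2\}\times\overline O$
with $\cI=e$. By the choice of $e_0$, the limit does not meet $\{y\in\partial O\}$, so it
corresponds to a point of $W$. By the general homotopy invariance of the degree \cite{Ll}, the
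number $\deg(\cI(\mu,\cdot),W_\mu,e)$ does not depend on $\mu$, where $W_\mu$ is the slice of
$W$ at $\mu$.

We compute it for $\mu=0$. Then $W_0=O$, the map $\cI(0,\cdot)$ is continuous on
$\overline O$, and its norm is at least $e_0$ on $\partial O$. So its degrees at $e$ and at $0$
agree. For $y_0\in\partial O$, both $\cI(0,y_0)$ and $g(0,y_0)$ are positive multiples of
elements of the convex set $G(y_0)$, which does not contain $0$. The linear homotopy between
these maps therefore has no zero on $\partial O$. Hence the number above is the degree of $O$.
It is nonzero, so the equation $\cI(1,y_0)=e$ has a solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-degree}]
In both parts we construct an invariant set $S\subset U\cap\{y\in\overline O\}$ which has a
point above each point of $\Gamma\cap U$, with $U$ independent of $\eps$. This implies
\eqref{conv}.

For the first part, take $\nu=1$ and $\tilde f=\chi f$, where $\chi(x)$ equals $1$ for
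$|x|\le R/4$ and $0$ for $|x|\ge R/2$. Let $|x_0|<R/4$. For each $j\ge1$, Lemma \ref{lem-bvp}
with $I=[-j,j]$ and $e=0$ gives a solution in $N$ through a point $(x_0,y_j)$. If $y_\infty$ is
a limit point of $(y_j)$, the solution through $(x_0,y_\infty)$ stays in $N$ for all time. In
$U=\{|x|<R/4,\ |y|<R\}$ the modified field is $X_\eps$. We let $S$ be the union of the orbits
of $X_\eps|_U$ through these points.

Now assume \eqref{drift}, and write $s=x_1$. Take $\nu=1/f^1$ and $\tilde f=\nu f$. Then
$\dot s=1$ and $|\dot x|\le L$ on $N$, and for $\mu=1$ the system \eqref{homotopy} has the same
orbits as $X_\eps$. Put
\[
\ell=\frac{R}{8L},\qquad U=\{|s|<\ell,\ |x|<R/4,\ |y|<R\},
\]
and let $e_0$ be given by Lemma \ref{lem-bvp} for $\Lambda=2\ell$.

Let $\Omega$ be the set of points of the hyperplane $\{s=-\ell\}$ whose orbit stays in
$\{|x|<R\}\times O$ up to and including the level $s=\ell$. It is open in the hyperplane. The
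increment along this arc defines a $C^\infty$ map $\Delta:\Omega\to\R^r$. By Sard's theorem,
$\Delta$ has a regular value $e$ with $|e|<e_0$. Then $\Delta^{-1}(e)$ is a submanifold of
$\Omega$ of dimension $n-1-r=k-1$.

The flow maps $(-\ell,\ell)\times\Omega$ diffeomorphically onto an open subset of $M$. Let $S$
be the intersection of $U$ with the image of $(-\ell,\ell)\times\Delta^{-1}(e)$. It is an
embedded $C^\infty$ submanifold of dimension $k$. It is invariant, because the endpoints of the
arcs lie outside $U$.

We check that $S$ is closed in $U$. Let $q_j\in S$ tend to $q\in U$. The arcs through the
points $q_j$ satisfy $|x|\le R/4+2L\ell=R/2$. A subsequence converges to an arc through $q$
which lies in $\{|x|\le R/2\}\times\overline O$ and has increment $e$. By the first statement
of Lemma \ref{lem-bvp}, $y\in O$ along this arc. Its initial point is therefore in
$\Delta^{-1}(e)$, and $q\in S$.

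Finally, let $(x_0,0)\in U$, and let $s_0$ be the first coordinate of $x_0$. The same bound on
$|x|$ shows that the second statement of Lemma \ref{lem-bvp} applies with
$I=[-\ell-s_0,\ell-s_0]$. It gives a point of $S$ above $x_0$.
\end{proof}

We now give two ways to find isolating sets. Following Conley, we say that a bounded open set
$O$ \emph{isolates} a smooth vector field $H$ on $\R^r$ if no complete orbit of $H$ contained
in $\overline O$ meets $\partial O$.

\begin{lemma}\label{lem-robust}
If $O$ isolates $H$, there is $\omega>0$ such that no Lipschitz curve $t:\R\to\overline O$,
with $|t'-H(t)|\le\omega$ almost everywhere, meets $\partial O$.
\end{lemma}

\begin{proof}
Otherwise there are such curves $t_j$ with $\omega_j\to0$ and, after a shift of time,
$t_j(0)\in\partial O$. They are uniformly Lipschitz, so a subsequence converges locally
uniformly. Passing to the limit in the integral equation, we get a complete orbit of $H$ in
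$\overline O$ which meets $\partial O$.
\end{proof}

\begin{corollary}\label{cor-layer}
Let $\eps$ be a single parameter. Suppose that
\[
(f_\eps,g_\eps)(x,\eps t)\to(F(t),H(t))\qquad\text{as }(x,\eps)\to0,
\]
uniformly for $t\in\overline O$, with $F$ and $H$ smooth. If $O$ isolates $H$ and
$\deg(H,O,0)\ne0$, then $p\in\wSlide_\Gamma$. If moreover the first component of $F$ is
positive on $\overline O$, then $p\in\Slide_\Gamma$.
\end{corollary}

\begin{proof}
Let $\omega$ be given by Lemma \ref{lem-robust}. Constant curves show that $|H|>\omega$ on
$\partial O$. For small $R$ and $\eps$, the set $G_\eps(\eps t)$ lies in the ball of radius
$\omega$ around $H(t)$, for all $t\in\overline O$. Applying the lemma to
$t(\tau)=y(\eps\tau)/\eps$, we see that $O_\eps=\eps O$ is $R$-isolating. Its degree is
$\deg(H,O,0)$. The condition on $F$ gives \eqref{drift} for small $R$ and $\eps$.
\end{proof}

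This corollary makes no assumption on the form of the regularization. It can be used, for
instance, for the nonlinear regularizations of \cite{SMN} and for the regularizations by
convolution of \cite{BPS}. The next one concerns normal crossings with independent parameters.
In the attracting case, its hypothesis is the one used by Alexander and Seidman \cite{AS}.

\begin{corollary}
Let $\Sigma=\{y_1\cdots y_r=0\}$ and $\Gamma=\{y=0\}$. Let
\begin{equation}\label{multi}
X_\eps=\sum_{\sigma\in\{\pm1\}^r}\ \prod_{i=1}^r
\frac{1+\sigma_i\psi_i(x,y_i/\eps_i)}{2}\ X_\sigma,
\end{equation}
where the $X_\sigma=(f_\sigma,g_\sigma)$ are smooth and the $\psi_i$ are transition functions
with $|\psi_i|\le1$. Suppose that there are signs $\kappa_i=\pm1$ such that
$\kappa_i\sigma_i\,g^i_\sigma(p)>0$ for all $i$ and $\sigma$. Then $p\in\wSlide_\Gamma$. If
moreover $0\notin\conv\{X_\sigma(p)\}$, then $p\in\Slide_\Gamma$.
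\end{corollary}

\begin{proof}
Let $O_\eps=\prod_i(-\eps_i,\eps_i)$, and let $R$ be small. On the face $y_i=\pm\eps_i$, the
field $X_\eps$ is a convex combination of the $X_\sigma$ with $\sigma_i=\pm1$. Hence
$\kappa_iy_i\,g^i_\eps>0$ there. Along a solution of $\dot y\in G_\eps(y)$, the coordinate
$y_i$ is then strictly monotone near any time at which the solution meets this face. So
$O_\eps$ is $R$-isolating. The linear homotopy to $y\mapsto(\kappa_iy_i)_i$ shows that its
degree is $\pm1$.

If $0\notin\conv\{X_\sigma(p)\}$, some linear form $s$ is positive on all the $X_\sigma(p)$.
Since $g_\eps(0,\cdot)$ has a zero in $O_\eps$, letting $\eps\to0$ shows that this convex hull
contains a vector tangent to $\Gamma$. So $s$ does not vanish identically on $\Gamma$, and we
may take it as the coordinate $x_1$, without changing $y$. The argument above is unaffected,
and \eqref{drift} holds.
\end{proof}

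\section{Double regularization of the cross}\label{s5}

Let $n\ge3$, $\Sigma=\{y_1y_2=0\}$ and $\Gamma=\{y_1=y_2=0\}$. The double regularization of
\cite{PS} is \eqref{multi} with $r=2$ and $\psi_i=\phi_i(t)$, where $\phi_i'>0$ on $(-1,1)$.
The parameters $\eps_1$ and $\eps_2$ tend to zero independently.

For $p\in\Gamma$ we define maps $Q:[-1,1]^2\to\R^{n-2}$ and $P:[-1,1]^2\to\R^2$ by
\[
(Q,P)(\lambda)=\sum_\sigma\frac{(1+\sigma_1\lambda_1)(1+\sigma_2\lambda_2)}{4}\,X_\sigma(p).
\]
Put $(F,H)(t)=(Q,P)(\phi_1(t_1),\phi_2(t_2))$. Then, uniformly in $\eps$,
\begin{equation}\label{approx2}
X_\eps(x,y)=(F,H)(y_1/\eps_1,\,y_2/\eps_2)+O(|x|+|y|).
\end{equation}
The map $H$ plays the role of the height function. For the ratio $\theta=\eps_1/\eps_2$, the
fast vector field is $H^\theta=(H_1,\theta H_2)$.

Let $t^*$ be a zero of $H$ at which $J=DH(t^*)$ satisfies
\begin{equation}\label{nondeg}
J_{11}\,J_{22}\,\det J\neq0.
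\end{equation}
Then $t^*$ is a hyperbolic equilibrium of $H^\theta$, except when
\begin{equation}\label{hopf}
J_{11}J_{22}<0<\det J\qquad\text{and}\qquad\theta=-J_{11}/J_{22}.
\end{equation}
In this case the eigenvalues are purely imaginary and nonzero. We say that a zero $t^*$ is
\emph{admissible} if it satisfies \eqref{nondeg} and, in the case \eqref{hopf}, it is not a
center of $H^\theta$.

\begin{theorem}\label{thm-cross}
Consider the double regularization defined by $\phi_1$ and $\phi_2$.
\begin{enumerate}[1.]
\item If $H$ has an admissible zero $t^*$, then $p\in\wSlide_\Gamma$. If also $F(t^*)\ne0$,
then $p\in\Slide_\Gamma$.
\item If $H$ has no zero, then $p\notin\wSlide_\Gamma$.
\item There is an open set $\mathcal G\subset\R^{4n}$ of full Lebesgue measure, depending only
on $\phi_1$ and $\phi_2$, such that whenever $(X_\sigma(p))_\sigma\in\mathcal G$,
\[
p\in\Slide_\Gamma\iff p\in\wSlide_\Gamma\iff P\text{ has a zero in }[-1,1]^2.
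\]
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of statement 1]
Fix a closed disc $D$ around $t^*$ which contains no other zero of $H$. If $F(t^*)\ne0$, we
rotate the coordinates $x$ and shrink $D$ so that the first component of $F$ is positive on
$D$. We consider Lipschitz solutions of
\begin{equation}\label{pert}
t_1'=H_1(t)+\xi_1,\qquad t_2'=\theta\,\big(H_2(t)+\xi_2\big),\qquad|\xi|\le\omega,
\end{equation}
where $\xi$ is a measurable function of time.

We claim that each $\theta_0\in[0,\infty]$ has a neighborhood $\Theta$ with the following
property. There are $\omega>0$ and an open set $O$, with $t^*\in O\subset D$, such that for
$\theta\in\Theta\cap(0,\infty)$ no solution $\R\to\overline O$ of \eqref{pert} meets
$\partial O$.

Suppose first that $0<\theta_0<\infty$. By Lemma \ref{lem-robust}, it suffices to find $O$
which isolates $H^{\theta_0}$. If $t^*$ is hyperbolic, a small disc will do. Otherwise the
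return map to a half-line issuing from $t^*$ is defined near $t^*$. Since $t^*$ is not a
center, there are points $q$ arbitrarily close to $t^*$ whose first return $q'$ differs from
$q$. Let $O$ be the Jordan domain bounded by the orbit arc from $q$ to $q'$ and by the segment
$[q,q']$. If $q'$ is closer to $t^*$ than $q$, every point of $\partial O$ leaves
$\overline O$ in negative time. Otherwise it does so in positive time. So $O$ isolates
$H^{\theta_0}$.

Suppose next that $\theta_0=0$. Put $u=t-t^*$ and $w=J_{11}u_1+J_{12}u_2$. Since
$J_{11}\neq0$, the functions $(w,u_2)$ are coordinates, and
\[
H_1=w+O(|u|^2),\qquad H_2=\beta w+\gamma u_2+O(|u|^2),
\]
where $\beta=J_{21}/J_{11}$ and $\gamma=\det J/J_{11}\ne0$. Choose $\kappa>0$ with
$\kappa|\beta|\le|\gamma|/2$, and let $O=\{|w|<\kappa\rho,\ |u_2|<\rho\}$. For small $\rho$,
the function $H_1$ has no zero on the closed sides $|w|=\kappa\rho$, and $H_2$ has no zero on
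the closed sides $|u_2|=\rho$. Along \eqref{pert},
\[
w'=J_{11}(H_1+\xi_1)+\theta J_{12}(H_2+\xi_2),\qquad u_2'=\theta(H_2+\xi_2).
\]
For small $\omega$ and all small $\theta>0$, the derivative $w'$ has a strict sign near each
side $|w|=\kappa\rho$, and $u_2'$ has a strict sign near each side $|u_2|=\rho$. A solution
which meets a side therefore crosses it. The case $\theta_0=\infty$ is symmetric, after a
rescaling of time, and uses $J_{22}\ne0$. This proves the claim.

Cover the compact interval $[0,\infty]$ by finitely many of these neighborhoods $\Theta_j$,
with corresponding sets $O_j$, and let $\omega$ be the least of the corresponding constants.
Given $\eps$, choose $j$ with $\eps_1/\eps_2\in\Theta_j$ and put
\[
O_\eps=\{y:\ (y_1/\eps_1,\,y_2/\eps_2)\in O_j\}.
\]
Let $y$ solve $\dot y\in G_\eps(y)$ in $\overline{O_\eps}$. By \eqref{approx2}, the functions
$t_i(\tau)=y_i(\eps_1\tau)/\eps_i$ solve the equations in \eqref{pert} with
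$|\xi|=O(R+|\eps|)$. Hence $O_\eps$ is $R$-isolating for a fixed small $R$ and all small
$\eps$. Again by \eqref{approx2}, its degree is $\deg(H,O_j,0)=\sgn\det J$, and
\eqref{drift} holds if $F(t^*)\ne0$. Theorem \ref{thm-degree} concludes the proof.
\end{proof}

\begin{proof}[Proof of statement 2]
The image of $H$ is compact, so $|H|\ge c$ for some $c>0$. Write
$H_\eps(y)=H(y_1/\eps_1,y_2/\eps_2)$, and suppose that $p\in\wSlide_\Gamma$. By Lemma
\ref{lem-nec} and \eqref{approx2}, for some small $T>0$ and all small $\eps$ there is a smooth
curve $y:[-T,T]\to\R^2$ with
\[
|\dot y-H_\eps(y)|\le c/8,\qquad|y|\le\delta_\eps,
\]
where $\delta_\eps\to0$. We shall show that $T=O(\delta_\eps)$, which is absurd.

First, $y$ is injective. Otherwise, being an immersion, it contains a simple closed loop with
at most one corner. The angle between $\dot y$ and $H_\eps(y)$ is less than $\pi/4$, so the
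exterior angle at the corner has absolute value less than $\pi/2$. By Hopf's theorem on turning
tangents, the variation of the argument of $H_\eps$ along the loop differs from $\pm2\pi$ by
less than $\pi$. But this variation is zero, because $H_\eps$ has no zero in the plane.

Thus $y$ is an embedded arc. We extend $\dot y-H_\eps(y)$ smoothly to a neighborhood of the arc
and cut it off. This gives a smooth field $\widetilde H$ on $\R^2$, with
$|\widetilde H-H_\eps|\le c/4$, of which $y$ is a solution. The field $\widetilde H$ has no
zero. Hence $y$ meets any segment transverse to $\widetilde H$ at most once. Indeed, two
consecutive intersections would give a compact disc which is positively or negatively
invariant, and such a disc contains a zero by the Poincar\'e--Bendixson theorem.

The map $P$ is uniformly continuous and the $\phi_i$ are monotone. So the plane is a union of
products of intervals $K_1,\dots,K_d$, with $d$ independent of $\eps$, such that
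$|H_\eps-v_j|\le c/4$ on $K_j$ for some value $v_j$ of $H$. With $e_j=v_j/|v_j|$ we have
$e_j\cdot\widetilde H\ge c/2$ on $K_j$.

Let $I_j=\{\tau:\ y(\tau)\in K_j\}$. The function $e_j\cdot y$ is injective on $I_j$. Indeed,
two points of the arc in $K_j$ with the same value would be joined by a segment in $K_j$
orthogonal to $e_j$, hence transverse to $\widetilde H$. On $I_j$ this function has derivative
at least $c/2$ and takes values in $[-\delta_\eps,\delta_\eps]$. By the change of variables
formula, $I_j$ has measure at most $4\delta_\eps/c$. Summing over $j$, we get
$2T\le4d\,\delta_\eps/c$.
\end{proof}

\begin{proof}[Proof of statement 3]
We use the classical formula for the first Lyapunov quantity \cite[Section 4.4]{Pe}. Consider
a planar system with Taylor expansion
\[
u_1'=au_1+bu_2+\sum_{i+j\ge2}a_{ij}u_1^iu_2^j,\qquad
u_2'=cu_1-au_2+\sum_{i+j\ge2}b_{ij}u_1^iu_2^j,
\]
where $a^2+bc<0$. For a fixed linear part, this quantity is the sum of a quadratic form in the
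coefficients of order two and a linear form in the coefficients of order three. The coefficient
of $a_{11}^2$ is a nonzero multiple of $ac$. If the quantity is nonzero, the origin is not a
center.

We identify $(X_\sigma(p))_\sigma\in\R^{4n}$ linearly with $(Q,P)$. Call a zero $\lambda^*$ of
$P$ \emph{good} if it has the following three properties: it lies in the open square; the
corresponding zero $t^*$ of $H$ satisfies \eqref{nondeg}; and in the case \eqref{hopf} the
Lyapunov quantity of $H^\theta$ at $t^*$ is nonzero. Let $\mathcal G$ be the set of $(Q,P)$
such that every zero of $P$ in the closed square is good and is not a zero of $Q$. This set is
open, by compactness and the implicit function theorem. The stated equivalences hold on
$\mathcal G$ by statements 1 and 2.

It remains to show that $\mathcal G$ has full measure. A map $P$ which vanishes at $\lambda^*$
can be written as
\[
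P(\lambda)=C(\lambda-\lambda^*)+(\lambda_1-\lambda_1^*)(\lambda_2-\lambda_2^*)\,\zeta,
\]
with $C$ a $2\times2$ matrix and $\zeta\in\R^2$. If $\lambda^*$ is in the open square, then
$J=C\,\mathrm{diag}(\phi_1'(t_1^*),\phi_2'(t_2^*))$. Hence \eqref{nondeg} holds for almost
every $(\lambda^*,C)$.

Fix such a pair, and suppose that we are in the case \eqref{hopf}. The linear part of
$H^\theta$ does not depend on $\zeta$. It has $a=J_{11}\ne0$, and $c\ne0$ because $bc<-a^2$.
The other Taylor coefficients are affine in $\zeta$. The only one of order two which involves
$\zeta_1$ is $a_{11}=\zeta_1\phi_1'(t_1^*)\phi_2'(t_2^*)$. So the Lyapunov quantity is a
polynomial of degree exactly two in $\zeta_1$.

By Fubini's theorem, the triples $(\lambda^*,C,\zeta)\in[-1,1]^2\times\R^6$ for which
$\lambda^*$ is not good form a null subset of $\R^8$. Its image under the polynomial map
$(\lambda^*,C,\zeta)\mapsto P\in\R^8$ is also null. Every other $P$ has only good zeros, hence
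finitely many, and almost every $Q$ vanishes at none of them.
\end{proof}

\begin{example}\label{ex-hopf}
In $\R^3$, let
\[
X_\sigma=\partial_x+(\sigma_1-2\sigma_2+\alpha\,\sigma_1\sigma_2)\,\partial_{y_1}
+(2\sigma_1-\sigma_2)\,\partial_{y_2},\qquad|\alpha|<3.
\]
The only zero of $P$ in the square is $\lambda=0$, and $J_{11}J_{22}<0<\det J$. Along the ray
$\eps_1/\eps_2=-J_{11}/J_{22}$, the fast system has no hyperbolic equilibrium. Such a ray exists
for every small perturbation of the $X_\sigma$. So Fenichel's theorem on critical manifolds
cannot provide $S_\eps$ for all small $\eps$.

By the last proof, the Lyapunov quantity vanishes for at most two values of $\alpha$. For every
other value, Theorem \ref{thm-cross} gives $\Slide_\Gamma=\Gamma$. The origin remains a point
of sliding after any small smooth perturbation of the $X_\sigma$.
\end{example}

\begin{remark}
Theorem \ref{thm-cross} leaves undecided the case in which $H$ has zeros but none of them is
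admissible. If $F$ vanishes at every admissible zero, it gives only weak sliding. Both cases
lie in the closed null set $\R^{4n}\setminus\mathcal G$.
\end{remark}

\end{document}
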